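# Geometric Satake in affine type A from one divisor and the hook length formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a shorter proof of Nakajima's geometric Satake correspondence for Coulomb branches of affine type A. His operator $f_i$ is the divisor of a monopole operator, so it commutes with specialization of cycles. This makes his space a quotient of the Fock space, and no Lie algebra relation has to be checked. Irreducibility follows from the hook length formula and the positivity of degrees.

## 1. The theorem and what is new

Varieties are complex. Sheaves, cycles and Lie algebras have coefficients in $\mathbb Q$. "Leaf" means symplectic leaf, and $Z_d$ denotes $d$-dimensional cycles. For a locally closed embedding $j:Z\to X$ we write $H^*_Z(K)=H^*(Z,j^!K)$.

Let $\mathfrak g$ be the affine Lie algebra of type $A_{n-1}^{(1)}$, $n\ge2$. Put
$$\lambda=\Lambda_{i_1}+\dots+\Lambda_{i_\ell}\quad(\ell\ge1),\qquad \mu=\lambda-\sum_{j\in\mathbb Z/n}v_j\alpha_j\quad(v_j\ge 0),\qquad d=\sum_j v_j .$$
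The Coulomb branch $X=\mathcal M(\lambda,\mu)$ of [BFN1] is an affine Poisson variety of dimension $2d$ with an action of $T=(\mathbb C^\times)^n$.

Let $\chi$ be a cocharacter inside the negative Weyl chamber, and $\chi_i$ one inside its $i$-th wall. Let $\Phi,\Phi_i$ be the corresponding hyperbolic restrictions, and let $\mathfrak A$ be the attracting set of $\chi$. Set
$$\mathcal V_\mu=\Phi(\mathrm{IC}_X)=H^*_{\mathfrak A}(\mathrm{IC}_X),\qquad \mathcal V=\mathcal V(\lambda)=\bigoplus_\mu\mathcal V_\mu .$$

**Theorem (Nakajima [N]).**

**(a)** $X^T=X^\chi$ is a point if $\mu$ is a weight of the irreducible module $V(\lambda)$, and is empty otherwise.

**(b)** $\mathcal V_\mu$ lies in degree $0$ and equals $Z_d(\mathfrak A)$.

**(c)** Let $m=\langle\mu,h_i\rangle$. Then $X^{\chi_i}$ is empty or is an $A_1$ Coulomb branch $\mathcal M_{A_1}(\lambda',m)$. Its nonempty intersections with the leaves of $X$ are its leaves. There are vector spaces $M^\mu_\kappa$ with
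$$\Phi_i(\mathrm{IC}_X)=\bigoplus_\kappa M^\mu_\kappa\otimes \mathrm{IC}(\mathcal M_{A_1}(\kappa,m)),$$
and factorization gives isomorphisms $M^\mu_\kappa\cong M^{\mu-\alpha_i}_\kappa$ for $\kappa\ge m$.

**(d)** Through (c), the $\mathfrak{sl}_2$-action of type $A_1$ induces operators $e_i,f_i$ on $\mathcal V$. Together with the weight grading, they make $\mathcal V$ a $\mathfrak g$-module isomorphic to $V(\lambda)$.

**(e)** For a sum $\lambda=\lambda^1+\lambda^2$ of dominant weights, the inclusion and projection $\mathcal V(\lambda)\rightleftarrows\mathcal V(\lambda^1)\otimes\mathcal V(\lambda^2)$ given by nearby cycles are $\mathfrak g$-linear.

### Previous work

The correspondence was conjectured in [BFN2], following [BF]. In finite type it reduces to the usual geometric Satake correspondence by Krylov [Kr]. In affine type A, the only proof I know is Nakajima's. It has three stages.

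1. He finds the fixed loci by case analysis of bow diagrams and Hanany–Witten transitions.
2. He reduces the relations to fundamental weights by a tensor product theorem, which uses reflection functors and a Springer action. He then treats $\mathfrak{sl}_3$ and $\widehat{\mathfrak{sl}}_2$ separately.
3. He deduces irreducibility from the dimension counts of [BF] or [N2], which rest on quiver varieties and level-rank duality. He writes that he expects a direct argument.

### What is new

The proof below uses none of these three stages. It rests on two formulas for a $d$-dimensional component $Y$ of $\mathfrak A$:
$$f_i[Y]=\operatorname{div}\big(c|_{W(Y)}\big),\qquad \Big(\sum_i e_i\Big)^d[Y]=d!\,\deg(Y)\,[\mathrm{pt}].$$
Here $W(Y)$ is obtained from $Y$ by adding one free point of colour $i$, the function $c$ is a monopole operator, and $\deg Y>0$ is the degree of the cone $Y$. The first formula gives all the relations at once, for every $n$ and $\lambda$. The second gives irreducibility. The fixed loci are read off from generators of the coordinate ring, and (e) becomes a corollary.

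Deforming towards the Fock space is an idea from [N]. In finite type, Baumann, Kamnitzer and Knutson [BKK] describe $e_i$ by hyperplane sections in the affine Grassmannian, and the second formula is a specialization of their formula for equivariant multiplicities. Casbi [C] relates that formula to hook formulas. These results suggested the approach but are not used.

## 2. Quoted results

We use the decomposition theorem, the Białynicki-Birula decomposition, and Braden's theorem [Br] that hyperbolic restriction takes an IC sheaf to a direct sum of shifted simple perverse sheaves. We also use the five facts below. None comes from [N], and none involves an action of $\mathfrak g$.

**(Q1) Generators** ([BFN1, §§5–6], [W, §3]; see also [MW2]). Choose *masses* $\epsilon,\nu_1,\dots,\nu_\ell\in\mathbb C$, called *generic* if they are linearly independent over $\mathbb Q$. They define a flavour deformation $t:\mathcal X\to\mathbb A^1$ with fibres $X_t$, where $X_0=X$. In variables $w_{j,r},u_{j,r}$ with $1\le r\le v_j$, put
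$$A_j(z)=\prod_r(z-w_{j,r}),\qquad p_j(z)=\prod_{k:\,i_k=j}(z-t\nu_k).$$
For a tuple $\Gamma$ of subsets $\Gamma_j\subset\{1,\dots,v_j\}$, put
$$\Theta^+_\Gamma=\prod_{j}\prod_{r\in\Gamma_j}u_{j,r}\frac{\prod_{s\notin\Gamma_{j+1}}(w_{j,r}+t\epsilon-w_{j+1,s})}{\prod_{s\notin\Gamma_j}(w_{j,r}-w_{j,s})},$$
$$\Theta^-_\Gamma=\prod_{j}\prod_{r\in\Gamma_j}\frac{p_j(w_{j,r})}{u_{j,r}}\,\frac{\prod_{s\notin\Gamma_{j-1}}(w_{j,r}-t\epsilon-w_{j-1,s})}{\prod_{s\notin\Gamma_j}(w_{j,r}-w_{j,s})}.$$
Then $\mathbb C[\mathcal X]$ is generated by the $\prod_j\mathfrak S_{v_j}$-symmetrizations of $g\,\Theta_\Gamma^\pm$, for $g\in\mathbb C[w,t]$. For $\Gamma\neq\emptyset$ we call these the *positive* and *negative* generators.

The $j$-th factor of $T$ scales the $u_{j,r}$. The only nonzero brackets of coordinates are $\{w_{j,r},u_{j,r}\}=u_{j,r}$. The map $\varpi=((A_j)_j,t)$ is flat with $d$-dimensional fibres. Each $X_t$ is irreducible, normal, and symplectic on its smooth locus. The same description holds for linear quivers.

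Let $B_j,C_j$ be the polynomials in $z$ of degree $<v_j$ whose values at $w_{j,r}$ are $\Theta^+_{\{(j,r)\}}$ and $\Theta^-_{\{(j,r)\}}$. By Lagrange interpolation their coefficients are generators. They satisfy
$$B_jC_j\equiv P_j \pmod{A_j},\qquad P_j(z):=p_j(z)A_{j-1}(z-t\epsilon)A_{j+1}(z+t\epsilon).$$

**(Q2) Factorization** ([BFN1, §5], [NT, Theorem 6.9]). We need two forms of it.

(i) Fix a value of $\varpi$. Form the *local quiver* with vertices $(j,a)$, where $A_j(a)=0$, and arrows $(j,a)\to(j+1,a+t\epsilon)$. Give the vertex $(j,a)$ dimension $\operatorname{ord}_aA_j$ and framing $\operatorname{ord}_ap_j$. An analytic neighbourhood of the given fibre in $X_t$ is $T$-equivariantly isomorphic to a neighbourhood of the central fibre in the Coulomb branch of the local quiver.

(ii) Let $\mathcal X'$ be obtained by replacing $v_i$ with $v_i+b$, and mark its functions with primes. Let $\phi:\mathcal X^+\to\mathcal X'$ be the finite cover parametrizing monic factorizations $A_i'=A_iA^\flat$ with $\deg A^\flat=b$. The open set $U\subset\mathcal X^+$ where $A^\flat$ is coprime to $A_iP_i$ is étale over $\mathcal X'$. It is the space of triples
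$$(x,A^\flat,B^\flat):\quad x\in\mathcal X,\quad \gcd(A^\flat,A_iP_i)=1,\quad B^\flat\in(\mathbb C[z]/A^\flat)^\times .$$
Here $B_i'\equiv B^\flat$ modulo $A^\flat$, while $B'_i\equiv B_i$ and $C_i'\equiv C_i$ modulo $A_i$. We write $\beta:U\to\mathcal X$ for the smooth projection to $x$.

Both isomorphisms keep the coordinates $u$, and keep the $w$ up to translation. They are visible in (Q1): the discarded linear factors are units, which are absorbed into $g$.

**(Q3) Type $A_1$** ([BFN2, §2(xii)], [NT, §7.5], [MW1]). For a monic polynomial $P$, the deformed $A_1$ Coulomb branch is
$$S(P,v)=\{(A,B,C): A\text{ monic of degree }v,\ \deg B,\deg C<v,\ BC\equiv P \bmod A\}.$$
In particular $S(z^\kappa,v)=\mathcal M_{A_1}(\kappa,\kappa-2v)$. The leaves are the loci where
$$\gcd\big(A,B,C,(BC-P)/A\big)$$
is a given monic polynomial $R$, with $R^2\mid P$ and $\deg R\le v$. The closure of such a leaf is
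$$S_R=R\cdot S(P/R^2,v-\deg R).$$
The case of general $P$ follows from $P=z^\kappa$ by factorization. For these varieties (Q2)(ii) is the Chinese remainder theorem, and it preserves the gcd.

**(Q4) Minuscule type A** ([BFN2, Theorem 3.10], [Kr, Theorem 3.1]). Take a linear quiver with vertices in $\mathbb Z$ and a single one-dimensional framing, at $0$. Its Coulomb branch has a fixed point exactly when the dimension vector counts the boxes of each content in some Young diagram. The attracting set is then the corresponding Schubert cell of an ordinary Grassmannian. Thus it is an affine space whose weights, for the principal cocharacter, are the hook lengths.

**(Q5) Resolution and leaves** ([NT, §§2, 4, 6, Theorem 7.26, Proposition 7.33]; these are inputs to [N] as well). There is a $T$-equivariant projective morphism $\pi:\tilde{\mathcal X}\to\mathcal X$, birational on each fibre of $t$, with $\tilde{\mathcal X}$ smooth over $\mathbb A^1$. For generic masses it is an isomorphism over $t\ne0$. The variety $X$ has finitely many leaves $L$, and $\dim(\mathfrak A\cap L)\le\frac12\dim L$.

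## 3. Fixed loci

Consider the substitution in the $u_{j,r}$ that exchanges $B_j(w_{j,r})$ and $C_j(w_{j,r})$. It exchanges $\Theta^+_\Gamma$ and $\Theta^-_\Gamma$ up to sign, so it is an involution of $\mathcal X$ inverting $T$. The sign convention for the chamber therefore does not matter, and we let positive generators have positive $\chi$-weight.

The attracting set $\mathfrak A_t\subset X_t$ is the zero set of the negative generators. The fixed locus $X_t^\chi=X_t^T$ is the zero set of all positive and negative generators. Neither depends on $\chi$ within the chamber, so we give every $u_{j,r}$ weight $1$.

If $\Gamma\ne\emptyset$ is concentrated at the vertex $i$, then
$$\Theta^+_\Gamma=\frac{\prod_{r\in\Gamma_i}B_i(w_{i,r})}{\prod_{r\in\Gamma_i,\,s\notin\Gamma_i}(w_{i,r}-w_{i,s})}.$$
Symmetrization cancels the simple poles. So the resulting generators are polynomials in $t$ and the coefficients of the $A_j$ and $B_i$, and they vanish when $B_i=0$. The same holds for $\Theta^-_\Gamma$ and $C_i$.

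All other positive generators have positive $\chi_i$-weight, and all other negative generators have negative $\chi_i$-weight. Hence, if $E_t$ is the attracting set of $\chi_i$,
$$\mathfrak A_t=E_t\cap\{C_i=0\}.\tag{1}$$
Write $q:E_t\to X_t^{\chi_i}$ for the limit map.

Let $\tau=(\tau^1,\dots,\tau^\ell)$ be a tuple of Young diagrams. A box of content $k$ in $\tau^l$ has *colour* $i_l+k\in\mathbb Z/n$ and *position* $z_\square=\nu_l+k\epsilon$. The tuple has *weight* $\mu$ if it has $v_j$ boxes of each colour $j$.

**Lemma 1.**

1. $X_t^\chi$ is finite and $\varpi$ is injective on it. Hence $\varpi$ is constant on each component of $\mathfrak A_t$, and $\dim\mathfrak A_t\le d$.
2. At $t=0$ we have $A_j=z^{v_j}$ on $X^\chi$ for all $j$, and on $X^{\chi_i}$ for all $j\ne i$. In particular $X^\chi$ has at most one point.
3. For generic masses, $\mathfrak A_1=\bigsqcup_\tau Y_\tau$, over all $\tau$ of weight $\mu$. Here $Y_\tau\cong\mathbb A^d$ has the hook lengths of $\tau$ as its weights. It is the part of $\mathfrak A_1$ where the roots of each $A_j$ are the positions of the boxes of colour $j$.

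*Proof.* Injectivity holds because only the generators with $\Gamma=\emptyset$ survive on $X_t^\chi$.

On an unframed Coulomb branch, taking $\Gamma$ to be everything shows that $\prod u_{j,r}$ is a unit. A cocharacter with a fixed point must give this unit weight zero. Apply this to the connected components of the local quiver in (Q2)(i).

At a $\chi$-fixed point every component must be framed, which leaves finitely many values of $\varpi$. At a $\chi_i$-fixed point an unframed component can only have colour $i$. When $t=0$, all components with $a\ne0$ are unframed. This proves 1 and 2.

For generic masses and $t=1$, every component is a linear quiver with at most one framing. Now (Q4) gives 3. ∎

The fixed locus $X_t^{\chi_i}$ inherits a Poisson bracket from the $\chi_i$-invariant functions. Its leaves are the connected components of the manifolds $L^{\chi_i}$, for $L$ a leaf of $X_t$.

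**Lemma 2.** The coefficients of the $A_j$, $j\ne i$, are Casimirs on $X_t^{\chi_i}$. The map $(A_i,B_i,C_i)$ embeds each of their common level sets as a closed Poisson subvariety of $S(P_i,v_i)$.

*Proof.* By the discussion before (1), $\mathbb C[X_t^{\chi_i}]$ is generated by the coefficients of the $A_j$, $B_i$ and $C_i$. These do not involve $u_{j,r}$ for $j\ne i$, which gives the first claim and the closed embedding. The functions $w_{i,r}$ and $B_i(w_{i,r})$ have the same brackets as $w_{i,r}$ and $u_{i,r}$. So the embedding is Poisson. ∎

Take $t=0$ and put $N=\deg P_i$, so that $\langle\mu,h_i\rangle=N-2v_i$. The leaf closures $S^k:=S_{z^k}$ of $S=S(z^N,v_i)$ form a chain. By Lemmas 1 and 2, $X^{\chi_i}$ is empty or equals one of the varieties
$$S^k\cong\mathcal M_{A_1}(N-2k,N-2v_i).$$
On it, $(A_i,B_i,C_i)$ is $z^k$ times the $A_1$ triple, and $(A_j,B_j,C_j)=(z^{v_j},0,0)$ for $j\ne i$.

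A manifold $L^{\chi_i}$ cannot have two components, since one would lie in the closure of the other. This proves the first half of (c).

## 4. The lowering operator as a divisor

From now on fix $i$, and write $v,A,B,C,P$ for $v_i,A_i,B_i,C_i,P_i$. Primes refer to $\mu-\alpha_i$. We use (Q2)(ii) with $A^\flat=z-w$. Let $c$ be the coefficient of $z^v$ in $C'$.

Let $Y$ be a closed irreducible subvariety of the attracting set of $\mathcal X$. Define $W(Y)$ to be the closure of $\beta^{-1}(Y)$ in $\mathcal X^+$. It is irreducible of dimension $\dim Y+2$.

Since $C=0$ on $Y$, we have $C'=cA$ on $W(Y)$. The function $c$ has no zero on $\beta^{-1}(Y)$, because there $B'(w)C'(w)=P(w)\ne0$. Also $W(Y)$ is attracted by $\chi_i$, which fixes $w$ and $B^\flat$. So by (1), $\phi$ maps $W(Y)\cap\{c=0\}$ into the attracting set of $\chi$. We can therefore define
$$F_i:Z_d(\mathfrak A_t)\to Z_{d+1}(\mathfrak A'_t),\qquad F_i[Y]=\phi_*\operatorname{div}\big(c|_{W(Y)}\big).$$

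The same formula defines an operator $F$ on cycles in $\{C=0\}\subset S(P,v)$. For monic $R,A$ with $R\mid A$ and $RA\mid P$, let
$$\mathfrak a_{R,A}=\{(A,B,0):R\mid B\}\subset S_R .$$

**Lemma 3.** $\displaystyle F[\mathfrak a_{R,A}]=\sum_{a\in\mathbb C}\operatorname{ord}_a\!\Big(\frac{P}{RA}\Big)\,[\mathfrak a_{R,(z-a)A}]$.

*Proof.* Dividing the triples by $R$ does not change $c$, so we may assume $R=1$. Put $Q=P/A$. The triple $((z-w)A,B',cA)$ lies in $S(P,v+1)$ exactly when $cB'(w)=Q(w)$. Taking $y=B'(w)$ as a coordinate, we get
$$W(\mathfrak a_{1,A})\cong\mathbb A^v\times\{(y,c,w):yc=Q(w)\}.$$
The subscheme $c=0$ is $\mathbb A^{v+1}\times\operatorname{Spec}\mathbb C[w]/(Q)$. ∎

Scaling all $w_{j,r}$ and $t$ simultaneously is an action on $\mathcal X$ that commutes with $T$ and trivializes the family over $t\neq0$. For a $d$-dimensional component $Y$ of $\mathfrak A_1$, let its *spread* $\mathcal Y$ be the closure of the union of its translates. Define the specialization map
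$$\operatorname{sp}:Z_d(\mathfrak A_1)\to Z_d(\mathfrak A),\qquad \operatorname{sp}[Y]=\operatorname{div}(t|_{\mathcal Y}).$$

**Proposition 4.** For any masses, $\operatorname{sp}\circ F_i=F_i\circ\operatorname{sp}$.

*Proof.* Let $\mathcal W=W(\mathcal Y)$, of dimension $d+3$. By Lemma 1, the roots of $A$ and of the $A_j$, $j\ne i$, are constant multiples of $t$ on $\mathcal W$. Hence $\mathcal W\cap\{t=0,\ w\ne0\}$ lies in $U$. The locus $\mathcal W\cap\{t=w=0\}$ maps finitely into one fibre of $\varpi'$, so it has dimension at most $d+1$.

It follows that every component of $\operatorname{div}(t|_{\mathcal W})$ meets $U$. Since $\beta$ is smooth,
$$\operatorname{div}(t|_{\mathcal W})=W(\operatorname{sp}[Y]).$$

The locus $\mathcal W\cap\{t=c=0\}$ maps finitely into $\mathfrak A'$, so it also has dimension at most $d+1$. Thus no component of $\operatorname{div}(c|_{\mathcal W})$ lies in $t=0$, and $\phi_*\operatorname{div}(c|_{\mathcal W})$ is the spread of $F_i[Y]$.

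Intersecting $\mathcal W$ with the divisors $t=0$ and $c=0$ in either order gives the same cycle [F, Theorem 2.4]. Push this equality forward by $\phi$. ∎

Let $\mathcal F$ be the Fock space, with basis the tuples $\tau$. The operator $f_i$ adds a box of colour $i$ in all possible ways, and $e_i$ removes one. This is the tensor product of $\ell$ classical level one Fock spaces, so it is an integrable $\mathfrak g$-module with weights $\le\lambda$ (see [K, Chapter 14]). For generic masses, Lemma 1 identifies $\bigoplus_\mu Z_d(\mathfrak A_1)$ with $\mathcal F$.

**Proposition 5.** For generic masses, $F_i[Y_\tau]=\sum_\square[Y_{\tau\cup\square}]$, summed over the addable boxes of colour $i$.

*Proof.* Suppose a Young diagram has $n_k$ boxes of content $k$. Then $\delta_{k0}+n_{k-1}+n_{k+1}-2n_k$ is $1$ if there is an addable box of content $k$, is $-1$ if there is a removable one, and is $0$ otherwise. So on $Y_\tau$,
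$$P/A^2=Q_+/Q_-,$$
where $Q_+$ and $Q_-$ are the products of $z-z_\square$ over the addable and the removable boxes of colour $i$. Put $R=A/Q_-$. Then $P/R^2=Q_+Q_-$ is squarefree, and $P/(RA)=Q_+$.

The variety $X_1$ is smooth and symplectic by (Q1) and (Q5). So the component $G$ of $X_1^{\chi_i}$ containing $q(Y_\tau)$ is a single leaf. By Lemma 2 it is a closed leaf $S_{R_1}$ of $S(P,v)$, with $R_1\mid A$.

By (Q3), closedness means that $P/R_1^2$ is squarefree or that $R_1=A$. In the second case $Q_+/Q_-$ is a polynomial, so $P/R_1^2$ is again squarefree. Hence $R_1=R$.

By (Q2)(ii), the closure of $\phi(\beta^{-1}G)$ is a component $G'$ of $(X_1')^{\chi_i}$, and $G'=S'_R$. Over $G$ and $G'$ the limit maps $q$ are affine space bundles, and their pullbacks to $U$ agree. By (1) and Lemma 1,
$$Y_\tau=q^{-1}(\mathfrak a_{R,A}),\qquad Y_{\tau\cup\square}=q^{-1}(\mathfrak a_{R,(z-z_\square)A}).$$
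It follows that $W(Y_\tau)=q^{-1}W(\mathfrak a_{R,A})$. The proposition is now the flat pullback of Lemma 3. ∎

## 5. Cycles and intersection cohomology

Let $\gamma:\mathrm{IC}_X\to\omega_X[-2d]$ be the canonical map to the dualizing complex. It induces maps $H^k_Z(\mathrm{IC}_X)\to H^{BM}_{2d-k}(Z)$. Hamiltonian flows are local analytic automorphisms, so $\mathrm{IC}_X$ is locally constant along leaves.

**Lemma 6.** Suppose a locally closed $Z\subset X$ meets each leaf in at most half its dimension. Then $H_Z^k(\mathrm{IC}_X)=0$ for $k<0$, and $\gamma:H^0_Z(\mathrm{IC}_X)\to Z_d(Z)$ is injective. The same holds on $A_1$ Coulomb branches.

*Proof.* On a leaf of dimension $2s$, the $!$-restriction of $\mathrm{IC}_X$ lies in degrees $\ge-2s$. The inequality is strict unless the leaf is open. Taking supports in a subvariety of codimension at least $s$ raises the bound by $2s$. Filtering $Z$ by leaves gives the vanishing. It also shows that $H^0_Z$ injects into the contribution of the open leaf, which is $Z_d(Z)$. ∎

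**Proposition 7.**

1. For generic masses, $\operatorname{sp}:\mathcal F_\mu\to Z_d(\mathfrak A)$ is onto. If $\mathfrak A\neq\emptyset$, then $\mathcal F_\mu\ne0$.
2. $\mathcal V_\mu$ lies in degree $0$, and $\gamma:\mathcal V_\mu\to Z_d(\mathfrak A)$ is an isomorphism.
3. For closed $Z\subset\mathfrak A$, the image of $H^0_Z(\mathrm{IC}_X)$ in $\mathcal V_\mu$ is $Z_d(Z)$.

*Proof.* 1. The fixed locus $\tilde{\mathcal X}^\chi$ is smooth over $\mathbb A^1$, so each of its components meets $t\ne0$. By Lemma 1 and properness of $\pi$, the components are disjoint sections $\Sigma_\tau$, indexed by the tuples of weight $\mu$.

Their attracting cells $\Omega_\tau\to\Sigma_\tau$ are $\mathbb A^d$-bundles. Since $\tilde{\mathcal X}$ is quasi-projective, the cells can be ordered so that the boundary of each lies in earlier ones. By properness, $\tilde{\mathfrak A}=\pi^{-1}(\mathfrak A)$ is the attracting set of $\tilde X_0$. It is therefore paved by the fibres $\Omega_{\tau,0}\cong\mathbb A^d$. In particular some $\tau$ exists if $\mathfrak A\ne\emptyset$.

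The cycle $\operatorname{div}(t|_{\overline{\Omega}_\tau})$ is $[\overline\Omega_{\tau,0}]$ plus earlier terms. These cycles thus form a basis of $Z_d(\tilde{\mathfrak A})$. The surjection $\pi_*:Z_d(\tilde{\mathfrak A})\to Z_d(\mathfrak A)$ sends them to the $\operatorname{sp}[Y_\tau]$.

2. By the paving,
$$H^k_{\mathfrak A}(\pi_*\mathbb Q_{\tilde X_0}[2d])=H^{BM}_{2d-k}(\tilde{\mathfrak A})$$
vanishes for $k\ne0$. The same then holds for the direct summand $\mathrm{IC}_X$.

By adjunction, the space of maps $\pi_*\mathbb Q_{\tilde X_0}[2d]\to\omega_X[-2d]$ is $H^0(\tilde X_0)=\mathbb Q$. So the map inducing push-forward of cycles is the projection to $\mathrm{IC}_X$ followed by $\gamma$. Hence $\gamma$ is onto. It is injective by Lemma 6 and (Q5).

3. The image is contained in $Z_d(Z)$. Conversely, a class whose cycle lies in $Z$ restricts to zero on $\mathfrak A\setminus Z$, by Lemma 6. So it comes from $H_Z^0(\mathrm{IC}_X)$. ∎

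This proves (b), including type $A_1$, which is the case $v_j=0$ for $j\ne i$. The proof also identifies $\operatorname{sp}$ with the projection onto the IC summand.

## 6. Nakajima's operators

In this section $t=0$. Recall that $S=S(z^N,v)$ and $S^k=S_{z^k}$. Let $\mathfrak a=\{C=0\}\subset S$, and regard $K=\Phi_i(\mathrm{IC}_X)$ as a complex on $S$. Base change and (1) give
$$H^*_Z(K)=H^*_{q^{-1}Z}(\mathrm{IC}_X),\qquad H^*_{\mathfrak a}(K)=\mathcal V_\mu .\tag{2}$$

### The decomposition

The Hamiltonian flows of $\chi_i$-invariant functions preserve $E_0$ and $X^{\chi_i}$, and they act transitively on the leaves of $X^{\chi_i}$. By the contraction principle, $K$ is the $!$-restriction of $\mathrm{IC}_X$ to $E_0$ followed by $*$-restriction to $X^{\chi_i}$. So $K$ is locally constant along leaves. By Braden's theorem,
$$K=\bigoplus_k \mathrm{IC}(S^k,\mathcal L_k)$$
for graded local systems $\mathcal L_k$ on the leaves. We show that each $\mathcal L_k$ is constant and lies in degree $0$.

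If $k=v$, then $S^k$ is the point $(z^k,0,0)$. In that case $\mathcal L_k$ is a summand of $\mathcal V_\mu$ by (2), so it lies in degree $0$.

If $k<v$, apply (Q2)(ii) to pass from dimension $k$ to dimension $v$ at the vertex $i$. Hyperbolic restriction commutes with $\phi^*$ and $\beta^*$ on $U$, since both maps are smooth base changes along $\chi_i$-invariant functions. The map $\phi$ sends $\beta^{-1}(z^k,0,0)$ isomorphically onto a dense open subset of $S^k$. There $\mathcal L_k$ is pulled back from a point, so it is constant and lies in degree $0$. The leaf is smooth and connected, so $\mathcal L_k$ is constant on all of it.

Thus $K=\bigoplus_kM_k\otimes\mathrm{IC}(S^k)$, where $M_k=M^\mu_{N-2k}$. Adding one point gives an isomorphism
$$\beta^*K[2]\cong\phi^*K'.\tag{3}$$
The sheaves $\beta^*\mathrm{IC}(S^k)[2]=\phi^*\mathrm{IC}(S'^k)$, for $k\le v$, are simple and pairwise distinct. So (3) is a sum of isomorphisms $M_k\cong M_k'$. This completes (c).

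### The operators

In $S(z^\kappa,v)$ the attracting set is $\mathfrak a_v=\{(z^v,B,0)\}$ for $v\le\kappa$, and is empty otherwise. Nakajima defines the $A_1$ action by using $\kappa$ distinct masses to realize $\bigoplus_v\mathbb Q[\mathfrak a_v]$ as the symmetric summand of $(\mathbb Q^2)^{\otimes\kappa}$. The projection to this summand is specialization, which sends each basis tensor $[\mathfrak a_{1,A}]$ to $[\mathfrak a_{\deg A}]$. His action is therefore
$$f[\mathfrak a_v]=(\kappa-v)[\mathfrak a_{v+1}],\qquad e[\mathfrak a_v]=v[\mathfrak a_{v-1}].\tag{4}$$
(The vector $f^v[\mathfrak a_0]/v!$, written $[\mathfrak A]$ in [N, §5(i)], is $\binom\kappa v$ times the fundamental class used here.)

The operators $e_i,f_i$ on
$$\mathcal V_\mu=\bigoplus_kM_k\otimes H^0_{\mathfrak a}(\mathrm{IC}(S^k))\tag{5}$$
are by definition the isomorphisms $M_k\cong M_k'$ tensored with (4).

**Proposition 8.** $f_i=F_i$.

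*Proof.* We write $F_i$ as an operation on sheaves and evaluate it one summand at a time. Let
$$W=\{(A',B',C')\in S': z^v\mid A',\ z^v\mid C'\},\qquad W_0=W\cap\{A'=z^{v+1}\}.$$
Shrink $U$ so that $w\ne0$ on it. Then $\phi$ identifies $\beta^{-1}\mathfrak a$ with $W\setminus W_0$, and $W\cap\{c=0\}=\mathfrak a'$. Consider the composite
$$H^0_{\mathfrak a}(K)\longrightarrow H^{-2}_{W\setminus W_0}(K')\xleftarrow{\ \sim\ }H^{-2}_W(K')\longrightarrow H^0_{\mathfrak a'}(K').\tag{6}$$

The first map is $\beta^*$ followed by (3). The last is the cup product with the pullback under $c$ of the orientation class in $H^2_{\{0\}}(\mathbb C)$.

The middle map is restriction. By flatness of $\varpi$ on each $S'^k$, the set $W_0$ meets every leaf in at most half its dimension. Lemma 6 then gives $H^{-2}_{W_0}(K')=H^{-1}_{W_0}(K')=0$, so the restriction is invertible.

Now apply (2) and $\gamma$ to (6). The first step becomes the pullback of cycles by $\beta$. The second becomes closure of $(d+2)$-cycles, since $q^{-1}W_0$ lies in a fibre of $\varpi'$ and has dimension at most $d+1$. The third becomes intersection with the divisor $c=0$ [F, §19.1]. Thus (6) is $F_i$.

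On the other hand, every map in (6) respects the decompositions of $K$ and $K'$. On the $k$-th summand, (6) is $M_k\cong M'_k$ tensored with the same construction for $\mathrm{IC}(S^k)$. By the previous paragraph applied to $S^k$, that construction is $F$. Lemma 3, with $P=z^N$, $R=z^k$ and $A=z^v$, gives
$$F[\mathfrak a\cap S^k]=(N-k-v)\,[\mathfrak a'\cap S'^k].$$
This is (4) for $S^k\cong S(z^{N-2k},v-k)$. ∎

*Remark.* Other normalizations of factorization multiply $u_{j,r}$ by $g_j(w_{j,r})$, with $g_j$ invertible modulo $A_j$. On a fibre of $\varpi$ these substitutions form a connected group, which preserves each component. So $W(Y)$, and hence $f_i$, does not depend on the normalization.

## 7. Proof of (d) and (a)

Take generic masses.

**The relations.** By Propositions 4, 5, 7 and 8, the map $\operatorname{sp}:\mathcal F\to\mathcal V$ is surjective, preserves weights, and commutes with every $f_i$.

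Fix $i$ and restrict to the weights in one coset $\mu+\mathbb Z\alpha_i$. Both sides are then finite-dimensional modules over the $i$-th $\mathfrak{sl}_2$. In the space of linear maps between them, $\operatorname{sp}$ has weight $0$ and is killed by $f_i$. It is therefore killed by $e_i$ as well.

So $\operatorname{sp}$ commutes with all the generators. Since it is onto, the operators on $\mathcal V$ satisfy the relations of $\mathfrak g$, and $\mathcal V$ is a quotient module of $\mathcal F$.

**The degree formula.** Let $Y$ be an affine scheme of dimension at most $d$ whose coordinate ring is positively graded by $\chi$. Put
$$\deg Y=\lim_{s\to1^-}(1-s)^d\sum_k\dim\mathbb C[Y]_k\,s^k .$$
This is positive if $\dim Y=d$ and zero otherwise. A graded prime filtration shows that it depends only on the $d$-cycle of $Y$, and linearly. So $\deg$ is a linear form on $\mathcal V_\mu$ that is positive on every $d$-dimensional component.

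Let $\mathcal Y_\tau$ be the spread of $Y_\tau$. Its coordinate ring is nonnegatively graded, with degree zero part $\mathbb C[t]$. Each graded piece is a finitely generated torsion-free $\mathbb C[t]$-module, hence free. So the fibres at $t=0$ and $t=1$ have the same Hilbert series, and Lemma 1 gives
$$\deg\operatorname{sp}[Y_\tau]=\prod_{\square\in\tau}\frac1{h(\square)}.$$

Let $e=\sum_ie_i$. In $\mathcal F$, the vector $e^d\tau$ is the empty tuple times the number of standard tableaux of shape $\tau$. By the hook length formula this number is $d!/\prod_\square h(\square)$. Since $\operatorname{sp}$ is onto and commutes with $e$,
$$e^d\xi=d!\,\deg(\xi)\,[\mathrm{pt}]\qquad\text{for all }\xi\in\mathcal V_\mu.\tag{7}$$

**Irreducibility.** By (4), the kernel of $e_i$ on $\mathcal V_\mu$ is the summand $k=v$ of (5), which is zero if $2v>N$. Let $o=\mathfrak a\cap\{B=0\}$, which has at most one point. The support condition for IC sheaves gives $H^0_o(\mathrm{IC}(S^k))=0$ for $k<v$. So this summand is the image of $H^0_o(K)$. By (2) and Proposition 7(3),
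$$\ker e_i\cap\mathcal V_\mu=Z_d(\mathfrak A\cap\{B_i=0\}).$$

The common kernel of the $e_i$ is therefore spanned by classes of components $Y$. But (7) gives $e^d[Y]\ne0$ for every such class. So the common kernel is zero in $\mathcal V_\mu$ whenever $d>0$.

As a quotient of $\mathcal F$, the module $\mathcal V$ is a direct sum of integrable irreducible highest weight modules [K, Theorem 10.7]. Its only highest weight line is $\mathcal V_\lambda=\mathbb Q[\mathrm{pt}]$. Hence $\mathcal V\cong V(\lambda)$, which is (d).

**Fixed points.** If $\mu$ is a weight of $V(\lambda)$, then $\mathfrak A\ne\emptyset$ by (d), and $X^\chi$ is a point by Lemma 1.

Conversely, if $X^\chi\neq\emptyset$, then $\mathcal F_\mu\ne0$ by Proposition 7. Since $\mathcal F$ is integrable, the dominant Weyl conjugate of $\mu$ is $\le\lambda$. So $\mu$ is a weight of $V(\lambda)$ [K, Proposition 12.5]. This proves (a). ∎

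## 8. Proof of (e)

**The projection.** Take $\epsilon=0$, and let $\nu_k$ be $0$ on the summands of $\lambda^1$ and $1$ on those of $\lambda^2$. As in Lemma 1, factorization gives
$$\mathfrak A_1=\bigsqcup_{\mu^1+\mu^2=\mu}\mathfrak A(\lambda^1,\mu^1)\times\mathfrak A(\lambda^2,\mu^2),$$
and $X_1$ is the corresponding product near each piece.

The divisor of $c$ on $W(Y^1\times Y^2)$ is supported at $w=0$ and $w=1$. Near $w=0$ this variety is $W(Y^1)\times Y^2$, and $c$ is a unit times the function $c$ of the first factor. The same holds at $w=1$ with the factors exchanged. Thus $F_i=f_i\otimes1+1\otimes f_i$.

By Proposition 4 and the $\mathfrak{sl}_2$ argument of §7, the map $\operatorname{sp}:\mathcal V(\lambda^1)\otimes\mathcal V(\lambda^2)\to\mathcal V(\lambda)$ is $\mathfrak g$-linear.

For any masses, let $\Psi$ be the nearby cycles of the IC sheaves of the nonzero fibres. It is a perverse summand of $\pi_*\mathbb Q_{\tilde X_0}[2d]$, so it is $\mathrm{IC}_X$ plus summands of smaller support. Nearby cycles commute with hyperbolic restriction and with Braden's isomorphism [R], so $\Phi\Psi=\Phi(\mathrm{IC}_{X_1})$. The maps in (e) are induced by the inclusion $\iota$ of the summand $\mathrm{IC}_X$ and by the projection onto it.

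The specialization morphism $\Psi\to\omega_X[-2d]$ vanishes on perverse summands of smaller support. So the projection is $\operatorname{sp}$, and it is $\mathfrak g$-linear.

**The inclusion.** Let $\mathcal V^-$ and $\operatorname{sp}^-$ be defined using $\chi^{-1}$. Everything above holds for them, by the involution of §3. Verdier duality and Braden's isomorphism pair $\mathcal V$ perfectly with $\mathcal V^-$, and likewise at $t=1$. For these pairings, $\iota$ is the transpose of $\operatorname{sp}^-$.

For generic masses, attracting and repelling cells meet transversally. So the pairing at $t=1$ is the standard form on $\mathcal F$, for which $e_i$ and $f_i$ are adjoint. Hence the image $(\ker\operatorname{sp}^-)^\perp$ of $\iota$ is a submodule. As $\iota$ is a section of $\operatorname{sp}$, it is $\mathfrak g$-linear. It follows that $e_i$ and $f_i$ are adjoint for the pairing of $\mathcal V$ with $\mathcal V^-$.

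This holds for each of $\lambda,\lambda^1,\lambda^2$. For the masses $0$ and $1$, the pairing at $t=1$ is the product of the pairings for $\lambda^1$ and $\lambda^2$. So $\iota$, being the transpose of the $\mathfrak g$-linear map $\operatorname{sp}^-$, is $\mathfrak g$-linear. This proves (e) and completes the Theorem. ∎
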